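\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{FALC}{Theorem A (Falconer)}
\newtheorem*{BAFE}{Theorem B (Barral and Feng)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\veps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[Gibbs measures on typical non-conformal repellers]{The multifractal spectrum of Gibbs measures on typical non-conformal repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a typical (in the sense of prevalence) smooth map, in any dimension, we compute the $L^q$-spectrum at all $q>0$ of every Gibbs measure on a dominated repeller. We also compute the singularity spectrum below the dimension of the measure, and we determine exactly where it obeys the multifractal formalism.
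\end{abstract}

\maketitle

\section{Introduction}
\subsection{Position of the problem}
Let $\pi$ be a Borel probability measure on a closed Riemannian manifold $M$ of dimension $d$. For $q>0$, its \emph{$L^q$-spectrum} is
$$\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\pi(B(x_i,r))^q}{\log r},$$
where the supremum runs over families of disjoint balls centred in the support. Up to sign, this is the packing form of the upper multifractal box dimension of the support. The \emph{singularity spectrum} of $\pi$ is the Hausdorff dimension of the sets
$$E_\pi(\alpha)=\Big\{x;\ \liminf_{r\to0}\frac{\log\pi(B(x,r))}{\log r}=\alpha\Big\}.$$
One always has $\dim_HE_\pi(\alpha)\le\tau^*(\alpha):=\inf_{q>0}(q\alpha-\tau(q))$. When equality holds, $\pi$ satisfies the \emph{multifractal formalism} at $\alpha$. Negative $q$ play no role for the exponents $\alpha$ considered below.

Continuing the work of Myjak and Rudnicki \cite{MR02} and of Olsen \cite{Ols11}, Bayart \cite{Bay12} studied the multifractal box dimensions of a Baire typical measure relative to a reference measure $\pi$. His answers involve local versions of $\tau$ and of the exponent of $\sup_x\pi(B(x,r))$, and he evaluates the lower dimensions when $\pi$ is self-similar with the open set condition. Baire typical measures on a cube, or on such a self-similar set, satisfy the formalism with a linear spectrum \cite{BS10,Bay13}.

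The formalism, however, was designed for invariant measures of chaotic dynamical systems \cite{HJK86}. The question behind these results is therefore: \emph{what are the multifractal dimensions of the measures produced by a typical dynamical system, and do they satisfy the formalism?} For Gibbs measures on conformal repellers the formalism always holds \cite{PW97}. It can fail on self-affine carpets \cite{Kin95,Ols98}, which are very special, and there is no general non-conformal theory (see \cite{BG11}).

The best results on typical systems concern affine maps. Let $\pi$ be the self-affine measure with weights $p_i$ for maps $x\mapsto T_ix+v_i$, where the $T_i$ are invertible and $\|T_i\|<1/2$. For $q>1$, let $D_q$ be the critical exponent of the series $\sum_Ip_I^q\,V^s(T_I)^{1-q}$, where $V^s$ is the singular value function.

\begin{FALC}
For $1<q\le2$ and almost all translations $(v_i)$, one has $\tau(q)=(q-1)\min(d,D_q)$.
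\end{FALC}

\begin{BAFE}
Assume that each $T_i$ is diagonal with positive decreasing entries. Let $1<q<2$, and let $\alpha$ be the derivative of $(q-1)D_q$. If $D_q$ and $q\alpha-(q-1)D_q$ lie in the same interval $(k,k+1)$, with $0\le k<d$ an integer, then $\pi$ satisfies the formalism at $\alpha$ for almost all translations.
\end{BAFE}

These are proved in \cite{Fal99} and \cite{BF13}. Theorem A extends to all $q>1$ if independent random errors are added at each step of the construction \cite{JPS07,Fal10}, but then there is no underlying dynamical system. For non-linear maps, $L^q$-spectra have been computed under a triangularity assumption \cite{FFL21}. The dimensions of sets and of measures are studied in \cite{FS22,LPTX26}.

We compute $\tau$ for all $q>0$, and the singularity spectrum below the dimension of the measure, for typical maps in open sets of non-linear, non-conformal systems. To our knowledge, no such result was available. In this setting the condition of Theorem B turns out to be, up to endpoints, necessary as well as sufficient.

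\subsection{Dominated repellers}
Fix $2\le\mathsf r\le\infty$ and $f\in C^{\mathsf r}(M,M)$. A \emph{repeller} is an infinite compact set $\Lambda=f(\Lambda)$ on which $f$ is mixing and $Df$ expands every vector, and which consists of all points whose orbit stays in some neighbourhood of $\Lambda$. It is \emph{dominated} if there is a continuous invariant flag $E_1\subset\dots\subset E_d=T_\Lambda M$, with $\dim E_i=i$, such that the logarithmic expansion rates $\chi_i$ on $E_i/E_{i-1}$ satisfy
$$0<\chi_1<\chi_2<\dots<\chi_d.$$
The metric may be chosen freely. Examples are linear expanding maps of tori whose eigenvalues have distinct moduli, and their perturbations. We assume no bunching and no invariant foliation.

The $\chi_i$ are H\"older continuous. If $f_0$ has a dominated repeller, then every $f$ in a $C^1$-neighbourhood $\mathcal V\subset C^{\mathsf r}(M,M)$ of $f_0$ has a conjugate dominated repeller $\Lambda_f$, which varies continuously together with its flag (see \cite{HPS77}).

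We say that a \emph{typical} $f$ near $f_0$ has a given property if there are a neighbourhood $\mathcal U$ of $f_0$ and a Borel set $\mathcal G\subset\mathcal V$ of maps with this property, such that the following holds. There are compactly supported probability measures $\mathbb P$ on ${\rm Diff}^\infty(M)$, with support arbitrarily close to the identity, for which
$$\mathbb P(\psi\circ f\in\mathcal G)=1\quad\text{for every }f\in\mathcal U.$$
This is prevalence \cite{HSY92}, with composition in place of translation. It implies that $\mathcal G$ is $C^{\mathsf r}$-dense in $\mathcal U$.

We write $P$ for the pressure, $h$ for the entropy, and $\nu(u)=\int u\,d\nu$. A \emph{Gibbs measure} $\pi$ is the equilibrium state of a H\"older function $\varphi$, normalized by $P(\varphi)=0$. Set
$$\Phi^s=\chi_1+\dots+\chi_{j-1}+(s-j+1)\chi_j\qquad(j-1\le s\le j).$$
This function is increasing and convex in $s\in[0,d]$. By Ruelle's inequality $h(\nu)\le\nu(\Phi^d)$, each invariant probability measure $\nu$ has a \emph{Lyapunov dimension} $\dim_L\nu$, the solution $s$ of $h(\nu)=\nu(\Phi^s)$. Put $D_1=\dim_L\pi$. Define $D_q$ for $q>1$, and $D_\infty$, by
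$$P\big(q\varphi+(q-1)\Phi^{D_q}\big)=0,\qquad\max_\nu\nu\big(\varphi+\Phi^{D_\infty}\big)=0.$$
Then $0<D_\infty\le D_q\le D_1\le d$, and $D_q$ tends to $D_1$ as $q\to1$ and to $D_\infty$ as $q\to\infty$. Let $\nu_q$ be the equilibrium state of $q\varphi+(q-1)\Phi^{D_q}$.

Finally, a \emph{chain} is a family $\xi=(\xi_1\ge\dots\ge\xi_d)$ of finite invariant measures with $\xi_j(\chi_j)=1$ for all $j$. We extend the entropy by homogeneity and set
$$\mathbf N(\xi)=\min_{1\le j\le d}\big(j+h(\xi_j)-\xi_j(\Phi^j)\big).$$

\subsection{Statement of our main results}
Fix $f_0$ with a dominated repeller. The next three theorems hold for a typical $f$ near $f_0$, \emph{simultaneously for all Gibbs measures} $\pi$ on $\Lambda_f$.

\begin{theorem}\label{THMLQ}
For every $q>0$, the lower limit defining $\tau(q)$ is a limit, and
$$\tau(q)=\begin{cases}(q-1)D_q&\text{if }q\ge1,\\
-\sup_\xi\big\{q\big(h(\xi_1)+\xi_1(\varphi)\big)+(1-q)\mathbf N(\xi)\big\}&\text{if }0<q<1,\end{cases}$$
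the supremum being taken over all chains. Moreover, $\log\sup_x\pi(B(x,r))/\log r$ tends to $D_\infty$ as $r\to0$.
\end{theorem}

Thus $D_\infty$ plays the role of the exponent $s_{\min}$ of \cite{Bay12}, and $E_\pi(\alpha)$ is empty for $\alpha<D_\infty$.

\begin{theorem}\label{THMSPEC}
For every $\alpha\in(D_\infty,D_1)$,
$$\dim_HE_\pi(\alpha)=F(\alpha):=\max\big\{\dim_L\nu;\ \nu\text{ invariant},\ \nu(\varphi+\Phi^\alpha)\ge0\big\}.$$
\end{theorem}

\begin{theorem}\label{THMFORM}
Let $\alpha\in(D_\infty,D_1)$. The infimum defining $\tau^*(\alpha)$ is attained at some $q>1$. The formalism holds at $\alpha$ if and only if $\alpha=\tau'(q+)$ and the open interval $(\tau^*(\alpha),D_q)$ contains no integer.

If $k<D_q<k+1$ for an integer $k$, then $\tau$ is analytic near $q$, and the formalism holds at $\alpha=\tau'(q)$ if and only if $h(\nu_q)\ge\nu_q(\chi_1+\dots+\chi_k)$.
\end{theorem}

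So the failure of the formalism is not confined to special systems such as carpets, and it need not be signalled by a phase transition.

\begin{corollary}\label{CORTORUS}
On $\mathbb T^2$, let $f_0(x,y)=(2x,3y)$ and $u(x,y)=(\cos2\pi x+\cos2\pi y)/10$. For a typical $f$ near $f_0$, the equilibrium state of $u$ has an $L^q$-spectrum which is analytic on $(1,\infty)$. It satisfies the formalism on one interval of exponents in $(D_\infty,D_1)$ and violates it on another.
\end{corollary}

We do not treat negative $q$, exponents $\alpha>D_1$, or repellers which are not dominated.

\subsection{Organization of the paper}
Section 2 collects what we need on cylinders and Gibbs measures. Section 3 contains the main step: for a typical map, the mass of \emph{every} small ball is controlled by a single cylinder which meets it. Theorem \ref{THMLQ} is deduced in Section 4, and the other results in Section 5.

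Perturbations with many localized parameters, acting on non-recurrent orbits, go back to Tsujii \cite{Tsu05} and to Kaloshin and Hunt \cite{KH07}. High moments are used in \cite{Fal10}. The idea of handling all measures at once through a fixed list of approximations appears in \cite{BSS24}. The construction of Section 5.3 is in the spirit of \cite{BF13}.

\section{Preliminaries}
\subsection{Coding}
We use standard facts on Markov partitions and Gibbs measures \cite{Bow75,PU10}. A Markov partition of small diameter for $f_0$ gives a mixing subshift of finite type $(\Sigma,\sigma)$ on an alphabet $\mathcal A$, and coding maps $\Pi=\Pi_f:\Sigma\to\Lambda_f$, continuous in $f$.

After shrinking $\mathcal V$, we have $\lambda\in(0,1)$ and convex balls $U_a=B(z_a,\varrho)$, with $\varrho\le1/2$, such that every $f\in\mathcal V$ has the following properties. It is injective on $B(z_a,5\varrho)$, and $\Pi[a]\subset B(z_a,\varrho/4)$. For each allowed word $ab$, it has a $\lambda$-Lipschitz inverse branch $f_{ab}$, defined on $B(z_b,2\varrho)$, which maps $U_b$ into $U_a$. Finally, $\Pi(\omega)=f_{\omega_0\omega_1}(\Pi(\sigma\omega))$.

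A word $I=I_0\dots I_T$ has length $|I|=T$. We write $\omega|T=\omega_0\dots\omega_T$, and
$$f_I=f_{I_0I_1}\circ\dots\circ f_{I_{T-1}I_T}:U_{I_T}\to U_{I_0}.$$
We fix a point $\omega^I$ in each cylinder $[I]$. Functions on $\Lambda_f$ are regarded as functions on $\Sigma$, and $S_T$ denotes Birkhoff sums. Invariant measures lift to $\Sigma$ with the same entropy. In particular $\pi=\Pi_*m$, where $m[\omega|T]\asymp\exp S_T\varphi(\omega)$.

\begin{lemma}\label{LEMMULT}
There is $L>0$ such that, for $l\ge1$, a ball of radius $e^{-Ll}$ meets $\Pi[I]$ for at most $\#\mathcal A$ words $I$ of length $l$.
\end{lemma}
\begin{proof}
For $L$ large, the orbits of two points of the ball stay $\varrho$-close for $l$ steps. If two such words $I,I'$ have the same last letter, local injectivity gives $f_I=f_{I'}$, whence $\Pi[I]=\Pi[I']$. Distinct cylinders of the same length have disjoint nonempty interiors in $\Lambda_f$, so $I=I'$.
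\end{proof}

From now on, $n$ is a large integer, $\rho=e^{-n}$ and $N=An$, where $A\ge2/\log(1/\lambda)$ is a fixed integer. Thus $\diam f_I(U_{I_T})\le\rho$ when $|I|=T\ge N/2$. We write $X\lesssim Y$ for $X\le e^{o(n)}Y$, uniformly in the words and sets involved.

For each $k$, let $\mathcal N_k$ be a maximal $e^{-k}$-separated subset of $M$. Let $\mathcal P_n$ be the Voronoi partition of $\mathcal N_n$, whose cells have diameter at most $2\rho$. As usual, $\tau(q)$ may be computed from the sums $\sum_{Q\in\mathcal P_n}\pi(Q)^q$.

\subsection{The shape of cylinders}
Put $a_i(I)=\exp(-S_{|I|}\chi_i(\omega^I))$, so that $a_1(I)\ge\dots\ge a_d(I)$. For a nonincreasing positive vector $b$ and $j-1\le s\le j$, let $V^s(b)=b_1\cdots b_{j-1}b_j^{s-j+1}$. We abbreviate $V^s(a(I))$ to $V^s(I)$ and define
$$Z_I(r)=\prod_{i=1}^d\min\big(1,r/a_i(I)\big).$$
Clearly,
\begin{equation}\label{EQZ}
Z_I(r)\le\frac{r^s}{V^s(I)}\ \text{ for all }s,\qquad Z_I(r)\asymp\frac{r^s}{V^s(I)}\ \text{ if }r\asymp a_j(I),\ s\in[j-1,j].
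\end{equation}

\begin{lemma}\label{LEMGEO}
Let $f\in\mathcal V$, $|I|\le N$ and $\rho\le r\le1$.
\begin{enumerate}
\item For every $x\in M$, $\Vol\big(f_I^{-1}(\overline B(x,5r))\big)\lesssim Z_I(r)$.
\item The set $\Pi[I]$ is covered by $\lesssim1/Z_I(r)$ sets of diameter at most $r/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a small $\theta>0$. At each $x\in\Lambda_f$, take an orthonormal basis adapted to the flag, multiply its $i$-th vector by $\eta^i$, and compose with $\exp_x$. In these charts the derivative of the inverse branch from $f(x)$ to $x$ is triangular. For $\eta$ small, it is $\theta$-close to a diagonal matrix with entries $\pm e^{-\chi_i(x)}$. Using a cut-off, we see that on a ball whose radius depends only on $\theta$, this branch agrees with a map $G_x:\R^d\to\R^d$ fixing $0$, whose derivative is everywhere $2\theta$-close to that matrix.

Let $\omega\in[I]$. After boundedly many branches, the domain of $f_I$ has been mapped into these small balls. Up to bounded factors, we may thus replace $f_I$ by a composition $H$ of maps $G_x$ along the orbit of $\Pi(\omega)$.

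Let $j$ be the number of indices $i$ with $a_i(I)>r$, so that $Z_I(r)=r^j/V^j(I)$. Write $\zeta=(\zeta',\zeta'')\in\R^j\times\R^{d-j}$ and $|\zeta|=\max(|\zeta'|,|\zeta''|)$; if $j=0$ or $j=d$, one component is absent. Since $\chi_j<\chi_{j+1}$, each $G_x$ sends the graph of a $1$-Lipschitz $C^1$ map $\R^j\to\R^{d-j}$ onto another such graph. It induces on $\R^j$ a diffeomorphism with Jacobian $e^{-\Phi^j(x)+O(\theta)}$. Hence, for fixed $\zeta''$, the map $\zeta'\mapsto(H\zeta)'$ is a diffeomorphism of $\R^j$ with Jacobian $V^j(I)e^{O(\theta n)}$. As $\theta$ is arbitrary, Fubini's theorem gives (1).

For (2), put $\gamma=e^{-C_1\theta n}$ and consider
$$S=\{\zeta;\ |\zeta''|\le\gamma,\ |(H\zeta)'|\le\gamma r\}.$$
Its volume is at least $\gamma^dZ_I(r)e^{-O(\theta n)}$. The cone $\{|\zeta'|\ge|\zeta''|\}$ is invariant under the $G_x$. Inside it, $|\zeta'|$ is multiplied by at least $e^{-\chi_j(x)-O(\theta)}$. Outside it, $|\zeta''|$ is multiplied by at most $e^{-\chi_{j+1}(x)+O(\theta)}$.

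Let $\zeta\in S$. According as $\zeta$ lies in the cone or not, we get $|\zeta|\le\gamma re^{O(\theta n)}/a_j(I)$ or $|\zeta|\le\gamma$. According as $H\zeta$ lies in the cone or not, we get $|H\zeta|\le\gamma r$ or $|H\zeta|\le\gamma a_{j+1}(I)e^{O(\theta n)}$. For a large constant $C_1$, the set $S$ therefore lies where $H$ represents $f_I$, and its image lies in $B(\Pi(\omega),r/8)$. So every ball of radius $r/8$ centred in $\Pi[I]$ has a preimage under $f_I$ of volume $\gtrsim Z_I(r)$. Disjoint balls have disjoint preimages, and (2) follows by taking a maximal disjoint family.
\end{proof}

\subsection{Splicing Gibbs measures}
Given times $0=T_0<T_1<\cdots$ and Gibbs measures $\mu_0,\mu_1,\dots$ on $\Sigma$, we define a \emph{spliced} measure. The word $\omega|T_1$ has law $\mu_0$. Given $\omega|T_i$, the word $\omega_{T_i}\dots\omega_{T_{i+1}}$ has the law of $\mu_i$ conditioned on its first letter. If there are finitely many times, the last measure is used forever. We write $\mu_{(t)}$ for the measure in use at time $t$.

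A sequence $(\kappa_n)$ is \emph{tame} if each $\kappa_n$ is spliced from a fixed finite set of Gibbs measures, with $O(\log n)$ splicing times before $N$. The constant sequence $m$ is tame.

Let $b=\lceil\log\log n\rceil$. A \emph{weight} is a function on words of length $N$ of the form
$$w(J)=\exp\sum_{t=0}^{N-b}c_t(J_t\dots J_{t+b}),$$
where the functions $c_t$ take their values in $b^{-1}\mathbb Z\cap[-b,b]$. There are at most $e^{n^2}$ weights, and they do not depend on $f$. We write $w(\mathcal J)$ for the total weight of a set $\mathcal J$ of words, and $w[I]$ for the total weight of the words extending $I$.

\begin{lemma}\label{LEMTAME}
Let $(\kappa_n)$ be tame.
\begin{enumerate}
\item There are weights $w_n$ with $\kappa_n[J]=e^{o(n)}w_n(J)$, uniformly in $|J|=N$.
\item Let $u$ be H\"older and $\veps>0$. Outside a set of $\kappa_n$-measure $O(n^{-2})$, for all $T\le N$,
$$\Big|S_Tu(\omega)-\sum_{t<T}\mu_{(t)}(u)\Big|\le\veps n,\qquad\Big|\log\kappa_n[\omega|T]+\sum_{t<T}h(\mu_{(t)})\Big|\le\veps n.$$
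\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi_{(t)}$ be the normalized potential of $\mu_{(t)}$. The Gibbs property gives
$$\log\kappa_n[\omega|T]=\sum_{t<T}\varphi_{(t)}(\sigma^t\omega)+O(\log n).$$
Approximating the finitely many potentials by locally constant functions yields (1). Between two splicing times, the law of $\omega$ is at most a constant times a Gibbs measure. So (2) follows from the exponential large deviation bound for Gibbs measures \cite{Kif90}, applied to each block of length at least $\sqrt n$. The shorter blocks contribute $o(n)$.
\end{proof}

\section{The mass of balls for a typical map}
\subsection{The main estimate}
Let $\mathcal G$ be the set of $f\in\mathcal V$ for which the following holds for all large $n$. For every weight $w$, every $x\in\mathcal N_n$, and every nonempty set $\mathcal J$ of words of length $N$ with $\Pi(\omega^J)\in\overline B(x,4\rho)$ for all $J\in\mathcal J$, some prefix $I$ of a word of $\mathcal J$ satisfies
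\begin{equation}\label{EQGOOD}
w(\mathcal J)\le e^{n^{4/5}}\,w[I]\,\Vol\big(f_I^{-1}(\overline B(x,5\rho))\big).
\end{equation}
This is a Borel set.

\begin{proposition}\label{PROPMAIN}
A typical $f$ near $f_0$ belongs to $\mathcal G$.
\end{proposition}

We shall only use it through the following consequence.

\begin{corollary}\label{CORMAIN}
Let $f\in\mathcal G$ and let $(\kappa_n)$ be tame. Uniformly over nonempty Borel sets $E\subset\Sigma$ with $\diam\Pi(E)\le2\rho$,
$$\kappa_n(E)\lesssim\max\big\{\kappa_n[I]Z_I(\rho);\ |I|\le N,\ [I]\cap E\ne\varnothing\big\}.$$
\end{corollary}
\begin{proof}
Apply \eqref{EQGOOD} to the words of length $N$ whose cylinders meet $E$, with the weight given by Lemma \ref{LEMTAME}(1). Then use Lemma \ref{LEMGEO}(1).
\end{proof}

\subsection{The random perturbation}
For each large $k$ and each $p\in\mathcal N_k$, choose smooth vector fields $X_{k,p,1},\dots,X_{k,p,d}$. They are supported in $B(p,4e^{-k})$, orthonormal at each point of $\overline B(p,e^{-k})$, and of $C^l$-norm $O(e^{kl})$ for each $l$. Let the vectors $s_{k,p}$ be independent and uniform in $[-1,1]^d$. Put $\veps_k=c_0e^{-k^2}$ and
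$$\psi_s(x)=\exp_x\Big(\sum_{k,p,i}\veps_k\,s_{k,p,i}\,X_{k,p,i}(x)\Big).$$
For small $c_0$, $\psi_s$ is a $2$-bi-Lipschitz diffeomorphism which moves points by less than $\varrho/4$. The map $s\mapsto\psi_s$ is continuous into ${\rm Diff}^\infty(M)$, and its range shrinks to the identity as $c_0\to0$. We let $\mathbb P$ be the law of $\psi_s^{-1}$.

Choose a neighbourhood $\mathcal U$ of $f_0$ such that $g=\psi_s^{-1}\circ f$ lies in $\mathcal V$ for all $f\in\mathcal U$ and all $s$. Fix $f\in\mathcal U$. The inverse branches of $g$ are $g_{ab}=f_{ab}\circ\psi_s$.

We use the parameters
$$K=n^2,\qquad k=\lceil n^{1/3}\rceil,\qquad\delta=e^{-k},\qquad l=\lfloor n^{1/4}\rfloor.$$
Fix a ball $B=\overline B(x,5\rho)$ with $x\in\mathcal N_n$, a word $I$ of length $T\in[1,N]$, and distinct \emph{sites} $p_1,\dots,p_K\in\mathcal N_k$. Write $s_j=s_{k,p_j}$ and $O=\bigcup_jB(p_j,4\delta)$. Outside $O$, the map $\psi_s$ does not depend on $s_1,\dots,s_K$.

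For $v\in\overline B(z_{I_T},\varrho/2)$, define $v_{T-1}=f_{I_{T-1}I_T}(v)$, and then $v_t=g_{I_tI_{t+1}}(v_{t+1})$ for $t<T-1$. Let $\mathcal K$ be the compact set of those $v$ for which $v_0\in B$ and $v_t\notin O$ for $0<t<T$. Then $\mathcal K$ does not depend on $s_1,\dots,s_K$. Since $\mathcal K\subset\psi_s(g_I^{-1}(B))$, we also have
\begin{equation}\label{EQK}
\Vol(\mathcal K)\le2^d\Vol\big(g_I^{-1}(B)\big).
\end{equation}

Let $t_0$ be a constant to be chosen. Given words $J^1,\dots,J^K$ of length $N$ extending $I$, put $y^j_t=\Pi_g(\sigma^t\omega^{J^j})$. We say that the tuple $(J^j)$ is \emph{caught} if, for every $j$,
\begin{itemize}
\item[(a)] $y^j_T\in\overline B(p_j,\delta)$, and $y^j_T\notin B(p_i,4\delta)$ for $i\ne j$;
\item[(b)] $y^j_t\notin O$ for $T<t\le T+t_0$;
\item[(c)] $\psi_s(y^j_T)\in\mathcal K$.
\end{itemize}

\begin{lemma}\label{LEMTRANS}
There are constants $t_0$ and $C$ such that, conditionally on all coordinates other than $s_1,\dots,s_K$, a given tuple is caught with probability at most $\big(C\veps_k^{-d}\Vol(\mathcal K)\big)^K$.
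\end{lemma}
\begin{proof}
Let $s,s'$ be two values for which the tuple is caught, and let $\Delta=\max_j|s_j-s'_j|$. The balls $B(p,4\delta)$ have bounded overlap, so $d(\psi_s(z),\psi_{s'}(z))\le C\veps_k\Delta$ for all $z$. As the branches are $\lambda$-Lipschitz, it follows that $d(y^j_t(s),y^j_t(s'))\le C'\veps_k\Delta$ for all $j$ and $t$.

By (b), the branches for $s$ and for $s'$ agree at the points $y^j_t(s)$ with $T<t\le T+t_0$. Hence
$$d\big(y^j_T(s),y^j_T(s')\big)\le C'\lambda^{t_0}\veps_k\Delta.$$
By (a), the maps $\psi_s$ and $\psi_{s'}$ send $y^j_T(s)$ to points at distance at least $\veps_k|s_j-s'_j|/2$. Set $Y_j(s)=\psi_s(y^j_T(s))$, and choose $t_0$ with $2C'\lambda^{t_0}\le1/4$. We obtain
$$\max_jd\big(Y_j(s),Y_j(s')\big)\ge\veps_k\Delta/4.$$

As $r\to0$, we can cover $\mathcal K$ by $Cr^{-d}(\Vol(\mathcal K)+o(1))$ balls of radius $r$. By the last inequality, the set of values for which the tuple is caught and $(Y_j)$ lies in a given product of $K$ such balls has probability at most $(Cr/\veps_k)^{dK}$. We sum over the products, using (c), and let $r\to0$.
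\end{proof}

\subsection{Proof of Proposition \ref{PROPMAIN}}
We have $C\veps_k^{-d}\le e^{n^{3/4}}$ for large $n$. Fix a weight $w$. By Lemma \ref{LEMTRANS} and Markov's inequality, with probability at least $1-e^{-Kn^{3/4}}$,
\begin{equation}\label{EQMOMENT}
\sum_{(J^j)\text{ caught}}\ \prod_{j=1}^Kw(J^j)\le\big(e^{2n^{3/4}}\,w[I]\Vol(\mathcal K)\big)^K.
\end{equation}
The number of choices of $w$, $x$, $I$ and the sites is at most $\exp\big(n^2+O(n)+O(Kn^{1/3})\big)$. By the Borel--Cantelli lemma, almost surely \eqref{EQMOMENT} holds for all these choices and all large $n$. We show that $g\in\mathcal G$ in that case.

Let $w$, $x$ and $\mathcal J$ be as in \eqref{EQGOOD}, and let $\mathcal J_I$ denote the set of words of $\mathcal J$ extending $I$. Among the words $I$ of length $1+il\le N$, with $i\ge0$, choose one which maximizes $n^{6i}w(\mathcal J_I)$. Let $T=|I|$. Comparing with the words of length one gives
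\begin{equation}\label{EQLOSS}
w(\mathcal J)\le(\#\mathcal A)^2\,n^{6N/l}\,w(\mathcal J_I)=e^{o(n^{4/5})}w(\mathcal J_I).
\end{equation}
If $T+l>N$, then $g_I^{-1}(B)$ is the whole of $U_{I_T}$, and \eqref{EQGOOD} follows.

Assume now that $T+l\le N$. Draw $J^1,\dots,J^K$ independently from $\mathcal J_I$, with probabilities proportional to $w$. By maximality, each extension of $I$ by $l$ letters has probability at most $n^{-6}$. Since $\delta=o(e^{-Ll})$, Lemma \ref{LEMMULT} shows that
\begin{equation}\label{EQSPREAD}
y^j_T\text{ lies in a given set of diameter }O(\delta)\text{ with probability }O(n^{-6}).
\end{equation}
Call the tuple \emph{separated} if $d(y^i_t,y^j_T)\ge10\delta$ whenever $0<t\le T+t_0$ and $(i,t)\ne(j,T)$. Each of these conditions fails with probability $O(n^{-6})$:
\begin{itemize}
\item If $i\ne j$, this follows from \eqref{EQSPREAD} by independence.
\item If $i=j$ and $t<T$, then $y^j_t=G(y^j_T)$, where $G=g_{I_t\dots I_T}$ is a fixed $\lambda$-Lipschitz map. The set $\{z;\ d(Gz,z)<10\delta\}$ has diameter at most $20\delta/(1-\lambda)$, so \eqref{EQSPREAD} applies.
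\item If $i=j$ and $T<t\le T+t_0$, then $y^j_T=G(y^j_t)$ for one of boundedly many $\lambda$-Lipschitz maps $G$. Failure confines $y^j_t$, and hence $y^j_T$, to boundedly many sets of diameter $O(\delta)$.
\end{itemize}
There are $O(K^2N)=O(n^5)$ conditions, so the tuple is separated with probability at least $1/2$.

A separated tuple is caught if we take for $p_j$ a point of $\mathcal N_k$ nearest to $y^j_T$. Summing \eqref{EQMOMENT} over all choices of sites and using \eqref{EQK}, we get
$$\tfrac12\,w(\mathcal J_I)^K\le\Big(\#\mathcal N_k\cdot2^de^{2n^{3/4}}\,w[I]\Vol\big(g_I^{-1}(B)\big)\Big)^K.$$
Taking $K$-th roots and combining with \eqref{EQLOSS} gives \eqref{EQGOOD}.\qed

\section{The typical $L^q$-spectrum}
In the rest of the paper, $f\in\mathcal G$ and $\pi=\Pi_*m$ is any Gibbs measure on $\Lambda_f$. We put $\Theta_n(q)=\sum_{Q\in\mathcal P_n}\pi(Q)^q$. This section proves Theorem \ref{THMLQ}, which is trivial for $q=1$.

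\subsection{The case $q>1$}
Let $s=D_q$. The Gibbs property of $\nu_q$ reads $m[I]^qV^s(I)^{1-q}\asymp\nu_q[I]$.

By Corollary \ref{CORMAIN}, each cell $Q$ of positive mass meets some $\Pi[I]$ with $|I|\le N$ and $\pi(Q)\lesssim m[I]Z_I(\rho)$. By Lemma \ref{LEMGEO}(2), a given $I$ occurs for $\lesssim1/Z_I(\rho)$ cells. Using \eqref{EQZ},
$$\Theta_n(q)\lesssim\sum_{|I|\le N}m[I]^qZ_I(\rho)^{q-1}\lesssim\rho^{(q-1)s}\sum_{|I|\le N}\nu_q[I]\lesssim\rho^{(q-1)s}.$$

Conversely, let $j=\lceil s\rceil$, and let $\mathcal C$ be the set of minimal words with $a_j(I)\le\rho$. Their cylinders partition $\Sigma$, and $a_j(I)\asymp\rho$ for $I\in\mathcal C$. The mass $m[I]$ is spread over $\lesssim1/Z_I(\rho)$ cells. By H\"older's inequality, the superadditivity of $x\mapsto x^q$, and \eqref{EQZ},
$$\Theta_n(q)\gtrsim\sum_{I\in\mathcal C}m[I]^qZ_I(\rho)^{q-1}\asymp\rho^{(q-1)s}\sum_{I\in\mathcal C}\nu_q[I]=\rho^{(q-1)s}.$$

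The last assertion of Theorem \ref{THMLQ} follows by letting $q\to\infty$ in
$$\max_Q\pi(Q)^q\le\Theta_n(q)\le\max_Q\pi(Q)^{q-1}.$$

\subsection{The upper bound for $0<q<1$}
Write $R(\xi)=h(\xi_1)+\xi_1(\varphi)$. For $\omega\in\Sigma$, let $T_j(\omega)$ be the least $T$ with $S_T\chi_j(\omega)\ge n$, and put
$$\xi^n_j(\omega)=\frac1n\sum_{t<T_j(\omega)}\delta_{\sigma^t\omega}.$$
Every accumulation point of $\xi^n(\omega_n)$ as $n\to\infty$ is a chain, and the chains form a weakly compact set.

Fix $\veps>0$. Each chain $\xi$ has a weak neighbourhood $W$ such that, for large $n$, the set $\Omega=\{\omega;\ \xi^n(\omega)\in W\}$ has two properties for every $j$. First, $|S_{T_j}u-n\xi_j(u)|\le\veps n$ on $\Omega$, for $u=\varphi,\chi_1,\dots,\chi_d$. Second, there are at most $e^{n(h(\xi_j)+\veps)}$ distinct words $\omega|T_j(\omega)$ with $\omega\in\Omega$. The latter is the large deviation upper bound for the measure of maximal entropy \cite{Kif90}.

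Taking $j=1$ gives $m(\Omega)\le e^{n(R(\xi)+O(\veps))}$. By Lemma \ref{LEMGEO}(2) and \eqref{EQZ}, applied with each $j$, the set $\Pi(\Omega)$ meets at most $e^{n(\mathbf N(\xi)+O(\veps))}$ cells. H\"older's inequality yields
$$\sum_Qm(\Omega\cap\Pi^{-1}Q)^q\le\exp n\big(qR(\xi)+(1-q)\mathbf N(\xi)+O(\veps)\big).$$
Finitely many neighbourhoods $W$ cover the chains, and the corresponding sets $\Omega$ cover $\Sigma$ for large $n$. As $x\mapsto x^q$ is subadditive,
$$\limsup_n\frac1n\log\Theta_n(q)\le\sup_\xi\big(qR(\xi)+(1-q)\mathbf N(\xi)\big).$$

\subsection{The lower bound for $0<q<1$}
Let $\xi$ be a chain. Write $\xi_j-\xi_{j+1}=\ell_j\mu_j$, where $\xi_{d+1}=0$ and the $\mu_j$ are probability measures. The conditions $\xi_j(\chi_j)=1$ determine the $\ell_j$ as positive continuous functions of the $\mu_j$. Every invariant measure on $\Sigma$ is a limit, weakly and in entropy, of fully supported Markov measures. So we may assume that the $\mu_j$ are Gibbs measures.

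Let $u_j=\ell_j+\dots+\ell_d$ and $u_{d+1}=0$. Let $\kappa_n$ be the spliced measure which uses $\mu_j$ between the times $\lfloor u_{j+1}n\rfloor$ and $\lfloor u_jn\rfloor$, and uses $m$ after $\lfloor u_1n\rfloor$. Fix $\veps>0$. Let $E_n$ be the set on which Lemma \ref{LEMTAME}(2) holds for $\varphi,\chi_1,\dots,\chi_d$. Then $\kappa_n(E_n)\ge1/2$ for large $n$.

For $\omega\in E_n$ and $I=\omega|T$ with $T=un\le N$,
$$-\frac1n\log\big(\kappa_n[I]Z_I(\rho)\big)=H(u)+\sum_{i=1}^d\big(1-X_i(u)\big)^++O(\veps).$$
Here $H$ and $X_i$ vanish at $0$, and their slopes are the entropy and the mean of $\chi_i$ for the measure in use. Since $X_i(u_i)=1$, the main term is piecewise affine, with breaks only at the $u_j$. Its value at $u_j$ is $j+h(\xi_j)-\xi_j(\Phi^j)$. Its value at $0$ is $d$, which by Ruelle's inequality is at least its value at $u_d$. It is nondecreasing after $u_1$. Its minimum is thus $\mathbf N(\xi)$, and Corollary \ref{CORMAIN} gives
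$$\kappa_n(E_n\cap\Pi^{-1}Q)\le e^{-n(\mathbf N(\xi)-O(\veps))}\qquad(Q\in\mathcal P_n).$$

On each cylinder of length $\lfloor u_1n\rfloor$ which meets $E_n$, the Gibbs property gives $m\ge e^{n(R(\xi)-O(\veps))}\kappa_n$ as measures. Therefore
$$\Theta_n(q)\ge e^{n(qR(\xi)-O(\veps))}\sum_Q\kappa_n(E_n\cap\Pi^{-1}Q)^q\ge\tfrac12\,e^{n(qR(\xi)+(1-q)\mathbf N(\xi)-O(\veps))}.$$
This completes the proof of Theorem \ref{THMLQ}.\qed

\section{The typical singularity spectrum}
\subsection{The function $F$}
The maximum defining $F$ exists because the entropy is upper semicontinuous. For $\alpha\in(D_\infty,D_1)$ and $t\in[0,d]$, consider the convex analytic function
$$\Psi_t(p)=P\big(-\Phi^t+p(\varphi+\Phi^\alpha)\big),\qquad p\ge0.$$

\begin{lemma}\label{LEMDUAL}
We have $F(\alpha)<\alpha$, and $F(\alpha)$ is the unique $t$ with $\min\Psi_t=0$. For $t=F(\alpha)$, this minimum is attained at some $q>1$. The corresponding equilibrium state $\nu$ satisfies $\dim_L\nu=F(\alpha)$ and $\nu(\varphi+\Phi^\alpha)=0$. Moreover, $F$ is strictly increasing on $(D_\infty,D_1)$.
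\end{lemma}
\begin{proof}
If $\nu(\varphi+\Phi^\alpha)\ge0$, then $\nu\ne m$, because $\alpha<D_1$. Hence $h(\nu)<-\nu(\varphi)\le\nu(\Phi^\alpha)$, and so $F(\alpha)<\alpha$.

Let $t=F(\alpha)$. A measure realizing $F(\alpha)$ shows that $\Psi_t\ge0$. Since $\alpha>D_\infty$, the function $\Psi_t$ tends to $+\infty$, and so it has a minimum at some $q\ge0$. The equilibrium state $\nu$ at $q$ satisfies $\nu(\varphi+\Phi^\alpha)=\Psi_t'(q)\ge0$, and $q\Psi_t'(q)=0$. It follows that $\Psi_t(q)=h(\nu)-\nu(\Phi^t)\le0$. Thus $\Psi_t(q)=0$ and $\dim_L\nu=t$.

Testing the variational principle with $m$ gives
$$h(m)-m(\Phi^t)\le q\big(h(m)-m(\Phi^\alpha)\big).$$
As $t<\alpha<D_1$, this forces $q>1$, and hence $\Psi_t'(q)=0$. Uniqueness holds because $\min\Psi_t$ is strictly decreasing in $t$.

Finally, let $\alpha<\alpha'<D_1$. For small $\eta>0$, the measure $(1-\eta)\nu+\eta m$ satisfies the constraint for $\alpha'$ and has Lyapunov dimension greater than $F(\alpha)$.
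\end{proof}

\subsection{Proof of Theorem \ref{THMSPEC}, Part 1}
Let $E^\le(\alpha)=\bigcup_{\alpha'\le\alpha}E_\pi(\alpha')$. We prove that $\dim_HE^\le(\alpha)\le F(\alpha)$. Fix $t\in(F(\alpha),\alpha)$, and let $q>1$ be given by Lemma \ref{LEMDUAL}, so that $\Psi_t(q)<0$.

Let $\veps>0$ be small. Call $I$ \emph{$n$-heavy} if $|I|\le N$ and $m[I]Z_I(\rho)\ge\rho^{\alpha+2\veps}$. By Corollary \ref{CORMAIN}, each $x\in E^\le(\alpha)$ lies, for infinitely many $n$, within distance $\rho$ of $\Pi[I]$ for some $n$-heavy word $I$. Since $Z_I(\rho)\le\rho^de^{O(|I|)}$ and $\alpha<d$, an $n$-heavy word has length at least $cn$, where $c>0$ does not depend on $\veps$.

Let $I$ be $n$-heavy, and put $b_i=\max(a_i(I),\rho)$. Then $Z_I(\rho)\le\rho^\alpha/V^\alpha(b)$, so $V^\alpha(b)\le\rho^{-2\veps}m[I]$. By Lemma \ref{LEMGEO}(2) with $r=b_{\lceil t\rceil}$, the $\rho$-neighbourhood of $\Pi[I]$ has $t$-dimensional Hausdorff content $\lesssim r^t/Z_I(r)=V^t(b)$. As $b_i\ge a_i(I)$, $t<\alpha$ and $q>1$,
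$$\frac{V^t(b)}{V^t(I)}\le\frac{V^\alpha(b)}{V^\alpha(I)}\le\Big(\frac{V^\alpha(b)}{V^\alpha(I)}\Big)^q\le\rho^{-2q\veps}\Big(\frac{m[I]}{V^\alpha(I)}\Big)^q.$$
The total content of these neighbourhoods, over all $n$-heavy words, is therefore
$$\lesssim\rho^{-2q\veps}\sum_{|I|\ge cn}V^t(I)\Big(\frac{m[I]}{V^\alpha(I)}\Big)^q\lesssim e^{2q\veps n}\,e^{cn\Psi_t(q)}.$$
For small $\veps$, this is summable in $n$. Hence $\mathcal H^t(E^\le(\alpha))=0$.

\subsection{Proof of Theorem \ref{THMSPEC}, Part 2}
Let $t=F(\alpha)$, and let $\nu$ be the Gibbs measure of Lemma \ref{LEMDUAL}. Put $T_k=k!$ and fix a large integer $A'$. Let $\kappa$ be the spliced measure which uses $m$ on the intervals $[T_k,A'T_k]$ with $k>A'$, and $\nu$ elsewhere. The constant sequence $\kappa$ is tame.

We first show that $\Pi(\omega)\in E^\le(\alpha)$ for $\kappa$-almost every $\omega$. Let $|I|=T_k$, $j=\lceil\alpha\rceil$ and $n=\lceil-\log a_j(I)\rceil$. Then $n\asymp T_k$ and $T_k\le N$. If $A'$ is large enough, each cylinder of length $A'T_k$ has an image of diameter at most $\rho/2$.

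Fix $\veps>0$. Call an extension $J$ of $I$ of length $A'T_k$ \emph{light} if
$$\pi\big(\overline B(\Pi(\omega^J),\rho)\big)<e^{-\veps n}m[I]Z_I(\rho).$$
Cover $\Pi[I]$ by $\lesssim1/Z_I(\rho)$ sets of diameter at most $\rho/2$. The light words $J$ whose points $\Pi(\omega^J)$ fall in a given set of this cover have all their images $\Pi[J]$ inside one of the above balls. So the light words have total $m$-measure $\lesssim e^{-\veps n}m[I]$. By the Gibbs property, their total $\kappa$-measure is $\lesssim e^{-\veps n}\kappa[I]$.

By the Borel--Cantelli lemma and \eqref{EQZ}, for almost every $\omega$ and all large $k$, with $I=\omega|T_k$,
$$\pi\big(\overline B(\Pi(\omega),2\rho)\big)\gtrsim e^{-\veps n}\rho^\alpha\,\frac{m[I]}{V^\alpha(I)}.$$
The last quotient is comparable to $\exp S_{T_k}(\varphi+\Phi^\alpha)(\omega)$. This is almost surely $e^{o(n)}$ by Lemma \ref{LEMTAME}(2), since $\nu(\varphi+\Phi^\alpha)=0$ and $\nu$ is in use during all but $o(T_k)$ of the first $T_k$ steps. As $\veps$ is arbitrary, the claim follows.

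Next, $h(\nu)=\nu(\Phi^t)$ and $h(m)>m(\Phi^t)$. By Lemma \ref{LEMTAME}(2) and Egorov's theorem, there is a set $E$ with $\kappa(E)>0$ such that $\kappa[\omega|T]\lesssim V^t(\omega|T)$, uniformly for $\omega\in E$ and $T\le N$. Corollary \ref{CORMAIN} and \eqref{EQZ} give, uniformly in $x$,
$$\kappa\big(E\cap\Pi^{-1}B(x,\rho)\big)\lesssim\rho^t.$$
Thus the nonzero measure $\Pi_*(\kappa|_E)$ vanishes on sets of Hausdorff dimension less than $t$. By Part 1 and the strict monotonicity of $F$, it vanishes on $E^\le(\alpha')$ for each $\alpha'<\alpha$. It is therefore carried by $E_\pi(\alpha)$, and $\dim_HE_\pi(\alpha)\ge t$.\qed

\subsection{Proof of Theorem \ref{THMFORM}}
The convex function $q\mapsto q\alpha-\tau(q)$ equals $\alpha$ at $q=1$. It is smaller just to the right of $1$, because $\alpha<D_1$. It tends to $+\infty$, because $\alpha>D_\infty$. So it attains its infimum $t=\tau^*(\alpha)$ at some $q>1$, and
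$$F(\alpha)\le t<\alpha<D_q,\qquad\alpha=\frac1q\,t+\frac{q-1}q\,D_q.$$
By Theorem \ref{THMSPEC} and Lemma \ref{LEMDUAL}, the formalism holds at $\alpha$ if and only if $\min\Psi_t=0$.

By convexity, $q\Phi^\alpha\le\Phi^t+(q-1)\Phi^{D_q}$. If $(t,D_q)$ contains an integer, this inequality is strict at every point, since the $\chi_i$ are distinct. Then $\Psi_t(q)<0$ and the formalism fails.

Otherwise $[t,D_q]\subset[j-1,j]$ with $j=\lceil D_q\rceil$, and the inequality is an equality. Then $\Psi_t(q)=0$, with equilibrium state $\nu_q$. So the formalism holds if and only if $\Psi_t'(q)=\nu_q(\varphi+\Phi^\alpha)$ vanishes.

To compute this derivative, note that $D_p$ is nonincreasing in $p$, by concavity of $\tau$. For $p\ge q$ close to $q$, we thus have
$$P\big(p\varphi+(p-1)(\Phi^j-j\chi_j)+\tau(p)\chi_j\big)=0.$$
Differentiating from the right gives
\begin{equation}\label{EQDER}
\nu_q\big(\varphi+\Phi^j+(\tau'(q+)-j)\chi_j\big)=0.
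\end{equation}
Since $\Phi^\alpha=\Phi^j+(\alpha-j)\chi_j$, we find $\Psi_t'(q)=(\alpha-\tau'(q+))\nu_q(\chi_j)$. This proves the criterion.

If $k<D_q<k+1$, then the above pressure equation holds, with $j=k+1$, on a full neighbourhood of $q$. So $\tau$ is analytic there and $\alpha=\tau'(q)$. Combining \eqref{EQDER} with $h(\nu_q)+\nu_q\big(q\varphi+(q-1)\Phi^{D_q}\big)=0$ yields
$$h(\nu_q)=\nu_q(\Phi^k)+(t-k)\,\nu_q(\chi_{k+1}).$$
Hence $t\ge k$ if and only if $h(\nu_q)\ge\nu_q(\Phi^k)$.\qed

\subsection{Application to expanding maps of the torus}
We prove Corollary \ref{CORTORUS}. Consider first the quantities $D_q$ and $\nu_q$ for $f_0$ itself. Here $\chi_1=\log2$, $\chi_2=\log3$, $\varphi=u-P(u)$ and $P(u)\ge\log6$. The function $u$ attains its maximum $1/5$ only at the fixed point $0$, and its equilibrium state is neither $\delta_0$ nor Lebesgue measure. Since $1/5<\log3$, it follows that $1<D_\infty<D_1<2$.

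The measure $\nu_q$ is the equilibrium state of $qu$. Its entropy exceeds $\log2$ for $q$ near $1$, because $D_1>1$. As $q\to\infty$, it converges to $\delta_0$, so its entropy tends to $0$. Choose $q_1,q_2>1$ with $h(\nu_{q_1})>\log2>h(\nu_{q_2})$.

Viewed on $\Sigma$, the functions $u$, $\chi_1$ and $\chi_2$ depend continuously on $f$ in the uniform norm. So for $f$ close to $f_0$ we still have $1<D_\infty<D_1<2$. Moreover, $h(\nu_q)-\nu_q(\chi_1)$ is positive for $q$ near $q_1$ and negative for $q$ near $q_2$.

If in addition $f\in\mathcal G$, then $\tau$ is analytic on $(1,\infty)$, and $\tau'$ decreases strictly from $D_1$ to $D_\infty$. By Theorem \ref{THMFORM}, the formalism holds near $\tau'(q_1)$ and fails near $\tau'(q_2)$.\qed

\end{document}
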